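\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\overline\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\iQ}{\iint_Q}
\newcommand{\iiO}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\curl}{curl}

\title{Weak solvability of three-dimensional chemotaxis-fluid systems with nonlinear diffusion and matrix-valued sensitivities near the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
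\noindent We study the Keller--Segel--Navier--Stokes system
\[
n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(nS\nabla c),\quad
c_t+u\cdot\nabla c=\Delta c-c+n,\quad
u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,
\]
with $\nabla\cdot u=0$, in a smoothly bounded domain $\Omega\subset\R^3$. Here $m\ge1$, and the matrix $S=S(x,n,c)$ satisfies $|S|\le S_0(1+n)^{-\alpha}$. Black constructed global weak solutions for $m+2\alpha>\frac53$ and very weak solutions for $m+\alpha>\frac43$, where $\frac43$ is the blow-up threshold of the fluid-free system. We obtain global weak solutions in the whole range $m+\alpha>\frac43$ if, up to terms of lower order, $S=(1+n)^{-\alpha}M(x)$ with an arbitrary $C^1$ matrix field $M$. Without any structural assumption on $S$, we obtain them for $m+\alpha>\frac43+\vartheta(m)$, where $\vartheta\le\frac1{36}$ and $\vartheta(m)=O((m-1)^2)$. If $m+\alpha>\frac43+\frac1{36}$, the signal is moreover bounded on every finite time interval.
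\end{abstract}

\section{Introduction}

Cells which follow a signal that they produce themselves may aggregate so strongly that their density becomes unbounded. In the three-dimensional Keller--Segel system
\[
n_t=\nabla\cdot\big((n+1)^{m-1}\nabla n-n(1+n)^{-\alpha}\nabla c\big),\qquad c_t=\Delta c-c+n,
\]
the outcome depends on $m+\alpha$. Solutions remain bounded if $m+\alpha>\frac43$ (\cite{TW}), whereas unbounded solutions exist if $m+\alpha<\frac43$ (\cite{Win10,CS}). It is natural to ask whether the condition $m+\alpha>\frac43$ still ensures global solvability when the cells live in a fluid, and when their flux has the rotational components described in \cite{XO}. This leads to the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-c+n,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0
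\end{aligned}\right.
\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
where
\begin{equation}\label{S}
S\in C^2(\bO\times[0,\infty)^2;\R^{3\times3}),\qquad|S(x,n,c)|\le S_0(1+n)^{-\alpha}.
\end{equation}

If the term $(u\cdot\nabla)u$ is dropped, bounded solutions are known for $m=1$, $\alpha>\frac13$ (\cite{Win18}) and for $S\equiv I$, $m>\frac43$ (\cite{Z19}). For the full system less is known. In the case $m=1$, weak solutions were found for $\alpha\ge\frac37$ in \cite{LW}, very weak solutions for $\alpha>\frac13$ in \cite{Wang}, and weak solutions for $\alpha>\frac13$ in \cite{B,KZ}. In the case $S\equiv I$, weak solutions were found for $m>2$ in \cite{Z17} and for $m>\frac53$ in \cite{B18}. The closest predecessor of the present work is the paper \cite{B} by Black. It provides weak solutions if $m+2\alpha>\frac53$, that is, if
\begin{equation}\label{old}
m+\alpha>\frac43+\frac{m-1}2,
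\end{equation}
and very weak solutions if $m+\alpha>\frac43$. In the latter concept the first equation is replaced by a supersolution inequality and a mass constraint. To our knowledge \eqref{old} has remained the best condition for weak solvability, even for $S\equiv I$.

\medskip\noindent\textbf{Main results.}
Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary, $\phi\in W^{2,\infty}(\Omega)$, $m\ge1$ and $\alpha\ge0$. We impose
\begin{equation}\label{bc}
(\nabla n^m-nS\nabla c)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0\quad\text{on }\partial\Omega,\qquad(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
As in \cite{B}, we assume that
\begin{equation}\label{data}
\begin{gathered}
n_0\text{ is H\"older continuous in }\bO,\quad c_0\in W^{1,\infty}(\Omega),\quad n_0,c_0\ge0,\quad n_0,c_0\not\equiv0,\\
u_0\in W^{2,2}(\Omega;\R^3)\cap W_0^{1,2}(\Omega;\R^3),\quad\nabla\cdot u_0=0.
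\end{gathered}
\end{equation}
Our first result replaces the term $\frac{m-1}2$ in \eqref{old} by
\[
\vartheta(m):=\frac{3(m-1)^2}{4(3m-1)}\quad\text{for }1\le m\le\frac43,\qquad\vartheta(m):=\frac1{36}\quad\text{for }m\ge\frac43 .
\]
Note that $\vartheta(m)\le\min\{\frac{m-1}4,\frac1{36}\}$.

\begin{theorem}\label{T1}
Assume \eqref{S}, \eqref{data} and $m+\alpha>\frac43+\vartheta(m)$. Then \eqref{sys}, \eqref{bc} has a global weak solution in the sense of Definition \ref{def}, and $\io n(\cdot,t)=\io n_0$ for a.e.\ $t>0$. If $m+\alpha>\frac{49}{36}$, then for all $T>0$ this solution satisfies
\begin{equation}\label{reg}
\begin{gathered}
n\in L^{25/9}(\Omega\times(0,T)),\qquad\nabla c\in L^4(\Omega\times(0,T)),\\
c\in L^\infty(\Omega\times(0,T))\cap L^2((0,T);W^{2,2}(\Omega)).
\end{gathered}
\end{equation}
\end{theorem}

For the prototypical sensitivities we reach the critical line.

\begin{theorem}\label{T2}
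Assume \eqref{S}, \eqref{data} and $m+\alpha>\frac43$. Suppose that there are $M\in C^1(\bO;\R^{3\times3})$ and $S_1\ge0$ such that
\begin{equation}\label{M}
\big|(1+n)^\alpha S(x,n,c)-M(x)\big|\le S_1(1+n)^{-1/4}\qquad\text{for all }x\in\bO,\ n\ge0,\ c\ge0 .
\end{equation}
Then \eqref{sys}, \eqref{bc} has a global weak solution in the sense of Definition \ref{def}, and $\io n(\cdot,t)=\io n_0$ for a.e.\ $t>0$.
\end{theorem}

\begin{remark}
i) No symmetry, sign, smallness or boundary condition is imposed on $M$. For instance, Theorem \ref{T2} covers $S=(1+n)^{-\alpha}R$ with any rotation $R$. For $S\equiv I$ it lowers the condition $m>\frac53$ to $m>\frac43$.

ii) If $m>1$ and $S$ is restricted only by \eqref{S}, then weak solvability in the strip $\frac43<m+\alpha\le\frac43+\vartheta(m)$ is not decided here. We make no claim for $m+\alpha\le\frac43$.
\end{remark}

\noindent\textbf{Mathematical difficulties.}
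Under the assumption $m+\alpha>\frac43$, the estimates of \cite{B} control $\nabla c$ only in $L^2$, which is too little to make the chemotactic flux integrable. If $c$ were bounded, the energy estimate for $u$ would control $\nabla c$ in $L^4$; bounds of this type are familiar from models with signal consumption. We therefore cut $n$ into dyadic slices and split $c$ into the signals which these slices produce. Each piece is bounded, by Nash's argument \cite{Nash}, which is insensitive to solenoidal drifts (see \cite{AH,CY} for recent uses in chemotaxis). The low pieces then have good gradient bounds in $L^4$, and the high pieces have small gradients in $L^2$. A level set argument in the style of De Giorgi turns this into better integrability of $n$, which in turn improves the bounds for the pieces. This gives Theorem \ref{T1}.

Very close to the critical line this iteration stops too early. To continue it, we use that on the set $\{n\approx k\}$ the low pieces of $c$ have small amplitude compared with $k^{m+\alpha-1}$. We remove their effect by a nonlocal corrector in the test function, in the spirit of the oscillating test functions of Murat and Tartar. The resulting error has a div-curl structure, and we estimate it by ordering the pieces as in a paraproduct. This gives Theorem \ref{T2}.

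\section{The notion of weak solution}

\begin{definition}\label{def}
A triple $(n,c,u)$ with $n,c\ge0$ is a global weak solution of \eqref{sys}, \eqref{bc} if for all $T>0$
\begin{gather*}
n^m\in L^1((0,T);W^{1,1}(\Omega)),\qquad c\in L^2((0,T);W^{1,2}(\Omega)),\\
u\in L^\infty((0,T);L^2(\Omega))\cap L^2((0,T);W^{1,2}_{0,\sigma}(\Omega)),\qquad nS(x,n,c)\nabla c,\ nu\in L^1(\Omega\times(0,T)),
\end{gather*}
and if
\begin{align}
-\iiO n\varphi_t-\io n_0\varphi(\cdot,0)&=\iiO\big(-\nabla n^m+nS(x,n,c)\nabla c+nu\big)\cdot\nabla\varphi,\label{wn}\\
-\iiO c\varphi_t-\io c_0\varphi(\cdot,0)&=\iiO(cu-\nabla c)\cdot\nabla\varphi+\iiO(n-c)\varphi,\label{wc}\\
-\iiO u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)&=\iiO(u\otimes u-\nabla u):\nabla\psi+\iiO n\nabla\phi\cdot\psi\label{wu}
\end{align}
for all $\varphi\in C_0^\infty(\bO\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
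\end{definition}

\begin{remark}\label{rem}
The list of integrability requirements in \cite[Definition 2.3]{B} contains $n\nabla c\in L^1_{loc}$ and $\nabla n\in L^1_{loc}$. The existence proof given there controls, as we do, the fluxes $nS\nabla c$ and $\nabla n^m$ which occur in the equation. Our solutions also satisfy $n\nabla c\in L^1_{loc}$ if $m+\alpha>\frac{49}{36}$, and $\nabla n\in L^1_{loc}$ if $m\le2$.
\end{remark}

\section{A family of regularized problems}

We use the approximation from \cite{B} with a specific choice of cut-off functions. Let $\delta(x):=\operatorname{dist}(x,\partial\Omega)$, and fix $\delta_0>0$ such that $\delta$ is smooth on $\{x\in\bO:\delta\le\delta_0\}$. Let $\varrho$ be smooth and nondecreasing with $\varrho=0$ on $[0,\frac12]$ and $\varrho=1$ on $[1,\infty)$. For $\eps\in(0,1)$ put $\rho_\eps:=\varrho(\delta/(\eps\delta_0))$ and consider
\begin{equation}\label{app}
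\left\{\begin{aligned}
&n_{\eps t}+u_\eps\cdot\nabla n_\eps=\nabla\cdot F_\eps,\qquad F_\eps:=\nabla(n_\eps+\eps)^m-\frac{n_\eps\rho_\eps S(x,n_\eps,c_\eps)}{(1+\eps n_\eps)^3}\nabla c_\eps,\\
&c_{\eps t}+u_\eps\cdot\nabla c_\eps=\Delta c_\eps-c_\eps+n_\eps,\\
&u_{\eps t}+((1+\eps A)^{-1}u_\eps\cdot\nabla)u_\eps=\Delta u_\eps+\nabla P_\eps+n_\eps\nabla\phi,\qquad\nabla\cdot u_\eps=0,
\end{aligned}\right.
\end{equation}
with $\partial_\nu n_\eps=\partial_\nu c_\eps=0$ and $u_\eps=0$ on $\partial\Omega$, and with initial data $(n_0,c_0,u_0)$. Here $A$ is the Stokes operator. From now on we assume \eqref{S} and \eqref{data}, and that
\[
\gamma:=m+\alpha-1>\tfrac13 .
\]
The next two lemmata are quoted from \cite[Lemmata 3.1, 4.2, 4.3, 4.6]{B} and \cite[Lemmata 5.1, 6.1]{B}, respectively.

\begin{lemma}\label{B1}
Problem \eqref{app} has a global classical solution with components in $C^0(\bO\times[0,\infty))\cap C^{2,1}(\bO\times(0,\infty))$, such that $n_\eps,c_\eps\ge0$ and $\io n_\eps(\cdot,t)=\io n_0$ for all $t>0$. For each $T>0$ there is $C>0$ such that for all $\eps\in(0,1)$
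\[
\sup_{t\in(0,T)}\io|u_\eps|^2+\int_0^T\!\!\io\Big(|\nabla(n_\eps+\eps)^\gamma|^2+|\nabla c_\eps|^2+|\nabla u_\eps|^2+n_\eps^{2\gamma+\frac23}\Big)\le C .
\]
\end{lemma}

\begin{lemma}\label{B2}
There are a sequence $\eps\searrow0$ and functions $n,c\ge0$ and $u$ such that $(n_\eps,c_\eps,u_\eps)\to(n,c,u)$ a.e., and such that on $\Omega\times(0,T)$, for every $T>0$,
\[
n_\eps\to n,\quad n_\eps u_\eps\to nu\quad\text{in }L^1,\qquad
\nabla(n_\eps+\eps)^\gamma\rightharpoonup\nabla n^\gamma,\quad\nabla c_\eps\rightharpoonup\nabla c\quad\text{in }L^2 .
\]
Moreover, $c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ and $u\in L^2_{loc}([0,\infty);W^{1,2}_{0,\sigma}(\Omega))$, the identities \eqref{wc} and \eqref{wu} hold, and $\io n(\cdot,t)=\io n_0$ for a.e.\ $t>0$.
\end{lemma}

\section{A priori estimates for general sensitivities}\label{sec4}

In Sections \ref{sec4} and \ref{sec5} we fix $T>0$, put $Q:=\Omega\times(0,T)$, and write $n,c,u,F$ for $n_\eps,c_\eps,u_\eps,F_\eps$. The norms in $L^q(\Omega)$ and $L^q(Q)$ are denoted by $\|\cdot\|_q$ and $\|\cdot\|_{q,Q}$. Constants $C$ may depend on the data, on $T$ and on fixed exponents, but never on $\eps$ or on the parameters $j,k,d$ introduced below.

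We call $p>0$ \emph{admissible} if there is $C>0$ such that
\[
\big|\{(x,t)\in Q:\ n(x,t)>k\}\big|\le Ck^{-p}\qquad\text{for all }k\ge1\text{ and }\eps\in(0,1).
\]
It suffices to check this for large $k$. Let $p_\star\in(0,\infty]$ be the supremum of the admissible exponents. Every $p\in(0,p_\star)$ is admissible, and Lemma \ref{B1} gives
\[
p_\star\ge2\gamma+\tfrac23>\tfrac43 .
\]

\subsection{Splitting the signal}

\begin{lemma}\label{nash}
Let $U(t,s)$ be the solution operator of $w_t+u\cdot\nabla w=\Delta w-w$ with $\partial_\nu w=0$. Then
\[
\|U(t,s)f\|_\infty\le\min\big\{\|f\|_\infty,\ C(t-s)^{-3/2}\|f\|_1\big\}\qquad\text{for }t>s\ge0,
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
As $u$ is solenoidal and vanishes on $\partial\Omega$, the operator $U(t,s)$ is a contraction in $L^1$ and in $L^\infty$. For $w=U(\cdot,s)f$, the inequality $\|w\|_2\le C\|w\|_{W^{1,2}}^{3/5}\|w\|_1^{2/5}$ yields
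\[
\tfrac12\tfrac{d}{dt}\|w\|_2^2=-\|w\|_{W^{1,2}}^2\le-C^{-1}\|f\|_1^{-4/3}\|w\|_2^{10/3}.
\]
Hence $\|U(t,s)\|_{L^1\to L^2}\le C(t-s)^{-3/4}$. The adjoint problem has the same form, so the same bound holds from $L^2$ to $L^\infty$. Composing the two bounds at the time $\frac{s+t}2$ proves the claim.
\end{proof}

Put $f_0:=\min\{n,1\}$ and $f_j:=\min\{n,2^j\}-\min\{n,2^{j-1}\}$ for $j\ge1$. Since $u$ is bounded in $Q$ for fixed $\eps$, there is a unique $z_j\in W^{1,2}((0,T);L^2(\Omega))\cap L^2((0,T);W^{2,2}(\Omega))$ with
\begin{equation}\label{zj}
z_{jt}+u\cdot\nabla z_j=\Delta z_j-z_j+f_j,\qquad\partial_\nu z_j=0,
\end{equation}
where $z_0(\cdot,0)=c_0$ and $z_j(\cdot,0)=0$ for $j\ge1$. For fixed $\eps$ only finitely many $f_j$ are nonzero in $Q$, and $c=\sum_jz_j$ by uniqueness.

\begin{lemma}\label{pieces}
Let $p>\frac43$ be admissible and $\lambda\in\{\frac13,1-\frac{2p}5\}$. Then for all $j\ge0$
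\begin{gather}
\|z_j\|_{\infty,Q}+\|f_j\|_{2,Q}+\|z_j\|_{L^2((0,T);W^{2,2}(\Omega))}+\|\nabla z_j\|_{4,Q}\le C2^{\lambda j},\label{z4}\\
\|\nabla z_j\|_{2,Q}^2\le C2^{(\lambda+1-p)j}.\label{z2}
\end{gather}
\end{lemma}

\begin{proof}
Let $j\ge1$. We have $0\le f_j\le2^{j-1}\mathbf 1_{\{n>2^{j-1}\}}$ and $f_j\le n$. Hence
\[
\iQ f_j\le C2^{(1-p)j},\qquad\iQ f_j^2\le C2^{(2-p)j}\le C2^{2\lambda j},\qquad\io f_j(\cdot,t)\le\io n_0 .
\]
In the formula $z_j(t)=\int_0^tU(t,s)f_j(s)\,ds$ we treat $t-s<\tau$ and $t-s>\tau$ separately. Lemma \ref{nash} gives
\[
\|z_j\|_{\infty,Q}\le2^j\tau+C\min\big\{\tau^{-1/2},\ \tau^{-3/2}2^{(1-p)j}\big\}\qquad\text{for all }\tau>0 .
\]
The choices $\tau=2^{-2j/3}$ and $\tau=2^{-2pj/5}$ show that $\|z_j\|_{\infty,Q}\le C2^{\lambda j}$ for both values of $\lambda$. Testing \eqref{zj} by $z_j$ gives $\|\nabla z_j\|_{2,Q}^2\le\|z_j\|_{\infty,Q}\iQ f_j$, and \eqref{z2} follows.

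Next, $\io|\nabla z_j|^4=-\io z_j\nabla\cdot(|\nabla z_j|^2\nabla z_j)$, and $\|\nabla^2z_j\|_2\le C\|\Delta z_j\|_2$ by elliptic regularity. Therefore
\begin{equation}\label{GN}
\|\nabla z_j\|_4^2\le C\|z_j\|_\infty\|\Delta z_j\|_2 .
\end{equation}
We test \eqref{zj} by $-\Delta z_j$. Since $\io(u\cdot\nabla z_j)\Delta z_j=-\io\nabla z_j\cdot(\nabla u\,\nabla z_j)$, we obtain
\begin{align*}
\tfrac12\tfrac{d}{dt}\|\nabla z_j\|_2^2+\|\Delta z_j\|_2^2&\le\|\nabla u\|_2\|\nabla z_j\|_4^2+\|f_j\|_2\|\Delta z_j\|_2\\
&\le\tfrac12\|\Delta z_j\|_2^2+C\|z_j\|_\infty^2\|\nabla u\|_2^2+\|f_j\|_2^2 .
\end{align*}
By Lemma \ref{B1}, $\|\Delta z_j\|_{2,Q}\le C2^{\lambda j}$, and \eqref{GN} completes the proof of \eqref{z4}. For $j=0$ the same tests apply, because $0\le z_0\le\max\{1,\|c_0\|_\infty\}$ and $c_0\in W^{1,2}(\Omega)$.
\end{proof}

The outcome is described by the continuous function
\[
g(p):=\begin{cases}\dfrac{3p^2}{12p-8},&\frac43\le p\le\frac53,\\[2mm]\dfrac{10-p}{12},&\frac53\le p\le\frac52,\\[2mm]\dfrac p4,&p\ge\frac52.\end{cases}
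\]
It increases from $\frac23$ to $\frac{25}{36}$ on $[\frac43,\frac53]$, and it does not exceed $\frac{25}{36}$ on $[\frac43,\frac{25}9]$. Its slope is at most $\frac14$ everywhere. Thus $p-g(p)$ is increasing, and
\begin{equation}\label{gg}
p-g(p)\ge\tfrac23+\tfrac34\big(p-\tfrac43\big).
\end{equation}

\begin{corollary}\label{gradc}
Let $p>\frac43$ be admissible and $\eta>0$. Then
\[
\iint_{\{n>k\}}|\nabla c|^2\le Ck^{2g(p)-p+\eta}\qquad\text{for all }k\ge1 .
\]
If $p>\frac52$, then $c$ is bounded in $L^\infty(Q)\cap L^2((0,T);W^{2,2}(\Omega))$ and $\nabla c$ is bounded in $L^4(Q)$, uniformly in $\eps$.
\end{corollary}

\begin{proof}
If $p>\frac52$, then $\lambda=1-\frac{2p}5<0$ and we may sum \eqref{z4} over $j$. If $p\le\frac52$, let $\lambda=\min\{\frac13,1-\frac{2p}5\}$. For $2\le s\le4$, Lemma \ref{pieces} gives
\[
\|\nabla z_j\|_{s,Q}^s\le\|\nabla z_j\|_{2,Q}^{4-s}\|\nabla z_j\|_{4,Q}^{2s-4}\le C2^{j\left(\frac{4-s}2(\lambda+1-p)+(2s-4)\lambda\right)} .
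\]
The exponent is negative precisely if $s<\frac{4(p-1+\lambda)}{p-1+3\lambda}$, and this number equals $\frac p{g(p)}\in(2,4]$. So in all cases $\nabla c$ is bounded in $L^s(Q)$ for $2\le s<\frac p{g(p)}$. H\"older's inequality bounds the integral in question by $Ck^{-p(1-2/s)}$, and we take $s$ close to $\frac p{g(p)}$.
\end{proof}

\subsection{Level sets of the cell density}

Let $k_0:=\max\{1,2\|n_0\|_\infty\}$.

\begin{lemma}\label{level}
Let $k\ge k_0$.

i) If $\xi\in L^2((0,T);W^{1,2}(\Omega))$ vanishes on $\{n\le k\}$, then $\iQ\xi^2\le Ck^{-2/3}\iQ|\nabla\xi|^2$.

ii) We have $\iint_{\{k<n<2k\}}|\nabla n|^2\le Ck^{2-2\gamma}\iint_{\{n>k\}}|\nabla c|^2$.
\end{lemma}

\begin{proof}
i) For each $t$ we have $|\{n(\cdot,t)>k\}|\le k^{-1}\io n_0\le\frac12|\Omega|$. The H\"older and Sobolev--Poincar\'e inequalities therefore give $\|\xi\|_2^2\le Ck^{-2/3}\|\xi\|_6^2\le Ck^{-2/3}\|\nabla\xi\|_2^2$.

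ii) We test the first equation of \eqref{app} by $\min\{(\frac nk-1)_+,1\}$. The primitive of this function of $n$ is nonnegative and vanishes at $t=0$, and the convective term drops out. Hence
\[
k^{m-1}\iint_{\{k<n<2k\}}|\nabla n|^2\le2S_0k^{1-\alpha}\iint_{\{k<n<2k\}}|\nabla n||\nabla c|,
\]
and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

The following lemma identifies the integrability of $n$ which we need.

\begin{lemma}\label{tail}
Suppose that
\begin{equation}\label{crit}
\text{there is an admissible }p>\tfrac43\text{ with }p-g(p)>1-\alpha .
\end{equation}
Then there is $\eta>0$ such that for all $k\ge k_0$
\[
\iint_{\{n>k\}}\Big(|\nabla(n+\eps)^m|+n^{1-\alpha}|\nabla c|\Big)\le Ck^{-\eta}.
\]
\end{lemma}

\begin{proof}
Let $2\eta:=p-g(p)-(1-\alpha)$. By Lemma \ref{level} ii) and Corollary \ref{gradc}, the integral over $\{k<n\le2k\}$ is at most
\[
Ck^{1-\alpha}|\{n>k\}|^{1/2}\Big(\iint_{\{n>k\}}|\nabla c|^2\Big)^{1/2}\le Ck^{1-\alpha-p+g(p)+\eta}=Ck^{-\eta}.
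\]
We sum this over the levels $2^ik$, $i\ge0$.
\end{proof}

\begin{lemma}\label{boot}
If $m+\alpha>\frac43+\vartheta(m)$, then \eqref{crit} holds. If $m+\alpha>\frac{49}{36}$, then $p_\star>\frac{25}9$.
\end{lemma}

\begin{proof}
Let $p\in(\frac43,p_\star)$ and $\eta>0$. We apply Lemma \ref{level} to $\xi=\min\{(\frac nk-1)_+,1\}$ and use Corollary \ref{gradc}. For $k\ge k_0$ this gives
\[
|\{n>2k\}|\le Ck^{-\frac23-2\gamma}\iint_{\{n>k\}}|\nabla c|^2\le Ck^{-p-2(\gamma+\frac13-g(p))+\eta}.
\]
Thus $p_\star\ge p+2(\gamma+\frac13-g(p))$. Letting $p\nearrow p_\star$, we find that
\begin{equation}\label{fix}
p_\star=\infty\qquad\text{or}\qquad g(p_\star)\ge m+\alpha-\tfrac23 .
\end{equation}
If $m+\alpha>\frac{49}{36}$, the right-hand side exceeds $\frac{25}{36}$. Then $p_\star>\frac{25}9$, and \eqref{crit} holds with $p=\frac{25}9$.

It remains to consider $m\le\frac43$. Here $g(m+\frac13)=\frac23+\vartheta(m)<m+\alpha-\frac23$. As $g$ increases on $[\frac43,m+\frac13]$, \eqref{fix} forces $p_\star>m+\frac13$. Every $p\in(m+\frac13,p_\star)$ then satisfies
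\[
p-g(p)>m+\tfrac13-g(m+\tfrac13)>1-\alpha.\qedhere
\]
\end{proof}

\section{A priori estimates up to the critical line}\label{sec5}

In this section we assume \eqref{M} and show that \eqref{crit} holds whenever $\gamma>\frac13$. We use the following standard facts, where $1<r<\infty$.
\begin{itemize}
\item The Helmholtz projection $\PP$ is bounded in $L^r(\Omega;\R^3)$ (\cite{FM}).
\item For $\beta\in L^r(\Omega)$ with mean value $\bar\beta$, the solution of $-\Delta\varphi=\beta-\bar\beta$, $\partial_\nu\varphi=0$, $\io\varphi=0$ satisfies $\|\varphi\|_{W^{2,r}}\le C\|\beta\|_r$.
\item If $Y,\curl Y\in L^r(\Omega;\R^3)$, $\nabla\cdot Y=0$ and $Y\cdot\nu=0$ on $\partial\Omega$, then $Y\in W^{1,r}$ and (\cite{AS})
\begin{equation}\label{divcurl}
\|Y\|_{W^{1,r}}\le C\big(\|Y\|_r+\|\curl Y\|_r\big).
\end{equation}
\item Hardy's inequality $\|w/\delta\|_2\le C\|\nabla w\|_2$ holds for $w\in W_0^{1,2}(\Omega)$.
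\end{itemize}

\subsection{A corrector}

Fix $e\in C_0^\infty(\R^3;\R^3)$ with $e=\nabla\delta$ on $\{x\in\bO:\delta\le\delta_0\}$. Then $|\nabla\rho_\eps|=e\cdot\nabla\rho_\eps$, so an integration by parts gives the first of the inequalities
\begin{equation}\label{trace}
\io|\nabla\rho_\eps||w|\le C\|w\|_{W^{1,1}},\quad\io|\nabla\rho_\eps||w|^2\le C\|w\|_{W^{1,3/2}}^2,\quad\io|\nabla\rho_\eps||w|^4\le C\|w\|_{W^{1,2}}^4 .
\end{equation}
The other two follow by applying the first to $|w|^2$ and $|w|^4$ and using Sobolev's inequality.

There is $d_0\in(0,1)$ such that for $0<d\le d_0$ and $|y|\le\frac12$ the map $x\mapsto x+d(e(x)+y)$ sends $\Omega$ injectively into itself, with Jacobian in $[\frac12,2]$. Fix a nonnegative $K\in C_0^\infty(B_{1/2}(0))$ with integral one and put
\[
R_df(x):=\int_{\R^3}f\big(x+d(e(x)+y)\big)K(y)\,dy=d^{-3}\io f(x')K\Big(\frac{x'-x}d-e(x)\Big)dx' .
\]

\begin{lemma}\label{moll}
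Let $0<d\le d_0$ and $1\le r\le q\le\infty$. Then
\begin{gather*}
\|R_df\|_q\le C\|f\|_q,\qquad\|\nabla R_df\|_q\le Cd^{-1}\|f\|_q,\qquad\|\nabla R_df\|_q\le Cd^{-3(\frac1r-\frac1q)}\|\nabla f\|_r,\\
\|\nabla(f-R_df)\|_2\le Cd\|f\|_{W^{2,2}} .
\end{gather*}
Moreover, for $r<\infty$ and $\ell:=\max\{d,\eps\}$,
\begin{equation}\label{layer}
\io|\nabla\rho_\eps||R_df|^r\le\frac C\ell\int_{\{\delta\le C\ell\}}|f|^r .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $R_d$ is supported in $|x-x'|\le Cd$ and bounded by $Cd^{-3}$, and its gradient is bounded by $Cd^{-4}$. Furthermore, $\partial_iR_df=R_d\partial_if+d\,\partial_ie\cdot R_d\nabla f$. Young's convolution inequality gives the first three bounds. For the fourth, we integrate $\nabla^2f$ along the segment from $x$ to $x+d(e(x)+y)$ and use the bound on the Jacobians.

Finally, $|R_df(x)|^r\le Cd^{-3}\int_{B_{Cd}(x)\cap\Omega}|f|^r$. The integral of $|\nabla\rho_\eps|$ over $B_{Cd}(x')\cap\Omega$ is at most $C\eps^{-1}d^2\min\{d,\eps\}=Cd^3/\ell$, and it vanishes unless $\delta(x')\le C\ell$. Fubini's theorem yields \eqref{layer}.
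\end{proof}

Let $M_\eps:=\rho_\eps M$. We define linear operators $\T$ and $\mathcal Z$, depending on $\eps$ and $d$, by the Helmholtz decomposition
\begin{equation}\label{helm}
M_\eps\nabla R_df=\nabla\T f+\mathcal Zf,\qquad\mathcal Zf:=\PP(M_\eps\nabla R_df),\qquad\io\T f=0 .
\end{equation}

\begin{lemma}\label{corr}
Let $0<d\le d_0$, $1<r\le q<\infty$ and $\eta>0$. For $w\in W_0^{1,2}(\Omega;\R^3)$, and for all $f,\beta$ and $H\in L^2(\Omega;\R^3)$ for which the right-hand sides are finite,
\begin{align}
\|\nabla\T f\|_q+\|\mathcal Zf\|_q&\le Cd^{-3(\frac1r-\frac1q)}\|\nabla f\|_r,\label{c1}\\
\|\T f\|_\infty&\le Cd^{-\eta}\|f\|_\infty,\label{c2}\\
\Big|\io\beta\,\T f\Big|&\le C\|f\|_2\big(\|\beta\|_2+d^{-1/2}\|\beta\|_{3/2}\big),\label{c3}\\
\Big|\io\beta\,\T(w\cdot\nabla f)\Big|&\le C\|\nabla w\|_2\|\nabla f\|_4\big(\|\beta\|_{12/7}+d^{1/4}\|\beta\|_2\big),\label{c4}\\
\Big|\io H\cdot\mathcal Zf\Big|&\le C\|f\|_\infty\big(\|H\|_r+\|\curl H\|_r\big).\label{c5}
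\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{moll} and the boundedness of $\PP$ give \eqref{c1}. As $M_\eps$ has compact support, an integration by parts shows that
\begin{equation}\label{dual}
\Big|\io Y\cdot M_\eps\nabla R_df\Big|\le C\io|R_df|\big(|Y|+|\nabla Y|\big)+C\io|\nabla\rho_\eps||R_df||Y|
\end{equation}
for $Y\in W^{1,1}$. By \eqref{trace}, the right-hand side is at most $C\|f\|_\infty\|Y\|_{W^{1,1}}$. For $Y=\PP H$ the left-hand side is $|\io H\cdot\mathcal Zf|$, and $\curl Y=\curl H$. Thus \eqref{divcurl} proves \eqref{c5}.

Now let $Y=\nabla\varphi$, where $\varphi$ solves the Neumann problem above with datum $\beta$. Then the left-hand side of \eqref{dual} is $|\io\beta\,\T f|$, and $\|Y\|_{W^{1,s}}\le C\|\beta\|_s$ for $1<s<\infty$. By duality, $\|\T f\|_s\le C\|f\|_\infty$ for all such $s$. Also $\|\nabla\T f\|_s\le Cd^{-1}\|f\|_\infty$ by Lemma \ref{moll}. For $s>3$ the Gagliardo--Nirenberg inequality gives $\|\T f\|_\infty\le Cd^{-3/s}\|f\|_\infty$, and \eqref{c2} follows.

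The first term on the right of \eqref{dual} is at most $C\|f\|_2\|\beta\|_2$. By the Cauchy--Schwarz inequality, \eqref{layer} and \eqref{trace}, the second is at most $Cd^{-1/2}\|f\|_2\|\beta\|_{3/2}$. This proves \eqref{c3}.

For \eqref{c4} we replace $f$ by $w\cdot\nabla f$ in \eqref{dual}. The first term is then at most $C\|w\|_6\|\nabla f\|_4\|\beta\|_{12/7}$. For the second term we use H\"older's inequality with respect to the measure $|\nabla\rho_\eps|\,dx$. By \eqref{layer} and Hardy's inequality,
\[
\Big(\io|\nabla\rho_\eps||R_d(w\cdot\nabla f)|^{4/3}\Big)^{3/4}\le C\ell^{1/4}\|w/\delta\|_2\|\nabla f\|_4\le C\ell^{1/4}\|\nabla w\|_2\|\nabla f\|_4 .
\]
By $|\nabla\rho_\eps|\le C/\eps$, the embedding $W^{1,12/7}\hookrightarrow L^4$ and \eqref{trace},
\[
\Big(\io|\nabla\rho_\eps||Y|^4\Big)^{1/4}\le C\min\big\{\eps^{-1/4}\|\beta\|_{12/7},\ \|\beta\|_2\big\}.
\]
We use the first entry of the minimum if $\ell=\eps$ and the second if $\ell=d$.
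\end{proof}

\subsection{A corrected level set estimate}

Let $\kappa:=\gamma-\frac13>0$.

\begin{lemma}\label{key}
Let $p=\frac43+\sigma$ be admissible, where $0<\sigma\le\frac12$. Then there is $k_1\ge k_0$, independent of $\eps$, such that
\[
|\{n>4k\}|\le Ck^{-p-2\kappa}+Ck^{-\frac43-\kappa-(m-1)-\frac\sigma4}\qquad\text{for all }k\ge k_1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Rescaling.} Put
\[
D(s):=m(s+\eps)^{m-1},\qquad\chi(s):=\frac{s}{(1+s)^{\alpha}(1+\eps s)^{3}},\qquad\Lambda:=\frac{\chi(k)}{kD(k)}\le k^{-\gamma},\qquad v:=\frac nk .
\]
For $s\in[1,4]$ let
\[
a(s):=\frac{\chi(ks)}{\chi(k)},\qquad h(s):=\int_1^s\frac{D(ks')}{D(k)a(s')}\,ds',
\]
and extend $h$ affinely to a $C^1$ function on $\R$. Since $|s\chi'(s)|\le(4+\alpha)\chi(s)$, we have $C^{-1}\le a,h'\le C$ and $|a'|\le C$. In particular we can fix $b>0$, independent of $k$ and $\eps$, with $4b\le h(4)$. We extend $a\circ h^{-1}$ from $[0,4b]$ to a function $\tilde a$ with $\|\tilde a\|_{C^1(\R)}\le C$. With $\tilde S:=(1+n)^\alpha S(x,n,c)-M$, the flux in \eqref{app} becomes
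\begin{equation}\label{flux}
F=kD(k)\,a(v)\big(\nabla h(v)-\Lambda(M_\eps+\rho_\eps\tilde S)\nabla c\big)\qquad\text{on }\{1<v<4\}.
\end{equation}

\emph{Step 2: The test function.} Choose $J$ with $2^J\le k<2^{J+1}$, and let
\[
d:=k^{-\frac13-\frac\sigma2}\ge k^{-1},\qquad z:=\sum_{j\le J}z_j,\qquad\Psi:=\Lambda\T z,\qquad\Psi_j:=\Lambda\sum_{j<i\le J}\T z_i .
\]
We take $k_1$ so large that $d\le d_0$. Lemma \ref{pieces} with $\lambda=\frac13$ gives $\|z_j\|_{\infty,Q}\le C2^{j/3}$ and $\|\nabla z_j\|_{2,Q}\le C2^{-\sigma j/2}$. By \eqref{c2} with $\eta=\frac\kappa2$,
\begin{equation}\label{small}
\|\Psi-\Psi_j\|_{\infty,Q}\le\Lambda\sum_{i\le j}\|\T z_i\|_{\infty,Q}\le Ck^{-\kappa/2}(2^j/k)^{1/3}\qquad(0\le j\le J).
\end{equation}
As $\Psi_J=0$, we may enlarge $k_1$ so that $|\Psi|\le b$ in $Q$.

Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,b]$ and $\zeta=1$ on $[3b,\infty)$. Define
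\[
\mu:=h(v)-\Psi,\quad\xi:=\zeta(\mu),\quad G:=\int_0^v\zeta(h(s)-\Psi)\,ds,\quad\beta:=\int_0^v\zeta'(h(s)-\Psi)\,ds .
\]
These functions have the following properties.
\begin{itemize}
\item $\xi=G=\beta=0$ on $\{v\le1\}$, and $\xi=1$ on $\{v\ge4\}$.
\item $G\ge0$ and $0\le\beta\le C$.
\item Wherever $\zeta'(\mu)\ne0$, we have $1<v<4$ and $a(v)=\tilde a(\mu+\Psi)$.
\end{itemize}
For fixed $d$ the operator $\T$ maps $L^2$ continuously into every $W^{1,q}$, $q<\infty$, so $\Psi\in W^{1,2}((0,T);W^{1,q}(\Omega))$. Moreover, $v<1$ for all small $t$. Hence $X:=\|\nabla\xi\|_{2,Q}$ is finite, and the chain rule gives
\[
0\le\io G(\cdot,T)=\iQ(G_t+u\cdot\nabla G)=-\frac1k\iQ\nabla\xi\cdot F-\iQ\beta\,(\Psi_t+u\cdot\nabla\Psi).
\]
By \eqref{helm}, the bracket in \eqref{flux} equals $\nabla\mu-\Lambda\sum_{j\le J}\mathcal Zz_j-\Lambda W$, where
\[
W:=M_\eps\nabla(c-R_dz)+\rho_\eps\tilde S\nabla c .
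\]
Since $\nabla\xi\cdot\nabla\mu\ge C^{-1}|\nabla\xi|^2$ and $D(k)\ge k^{m-1}$, we conclude that
\begin{equation}\label{main}
X^2\le Ck^{-\gamma}\big(I_1+I_2+k^{1-m}I_3\big),
\end{equation}
where
\begin{gather*}
I_1:=\iQ|\nabla\xi||W|,\qquad I_2:=\sum_{j\le J}\Big|\iQ\tilde a(\mu+\Psi)\nabla\xi\cdot\mathcal Zz_j\Big|,\\
I_3:=\Big|\iQ\beta\,(\T z_t+u\cdot\nabla\T z)\Big|.
\end{gather*}
In the estimates below we use $V(t):=|\{x\in\Omega:n(x,t)>k\}|$, which satisfies
\begin{equation}\label{V}
V(t)\le Ck^{-1},\qquad\int_0^TV\le Ck^{-p}.
\end{equation}

\emph{Step 3: Estimate of $I_1$.} We write $c-R_dz=\sum_{j>J}z_j+(z-R_dz)$. By Lemmata \ref{B1}, \ref{pieces} and \ref{moll} and by \eqref{M},
\[
\|W\|_{L^2(\{n>k\})}\le C\sum_{j>J}2^{-\sigma j/2}+Cdk^{1/3}+Ck^{-1/4}\le Ck^{-\sigma/2}.
\]
Thus $I_1\le Ck^{-\sigma/2}X$.

\emph{Step 4: Estimate of $I_2$.} Let $H_j:=\tilde a(\mu+\Psi_j)\nabla\xi$. By \eqref{small} and \eqref{c1},
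\begin{equation}\label{I2a}
\Big|\iQ\big(\tilde a(\mu+\Psi)\nabla\xi-H_j\big)\cdot\mathcal Zz_j\Big|\le C(2^j/k)^{1/3}2^{-\sigma j/2}X .
\end{equation}
Because $\nabla\mu\times\nabla\xi=0$, we have
\[
\curl H_j=\tilde a'(\mu+\Psi_j)\,\nabla\Psi_j\times\nabla\xi .
\]
Fix $q>2$ so close to $2$ that $3(\frac12-\frac1q)\le\kappa$ and $\frac pq\ge\frac p2-\frac13=\frac13+\frac\sigma2$. Define $r>1$ by $\frac1r=\frac12+\frac1q$. Since $\Lambda d^{-\kappa}\le k^{-1/3}$, \eqref{c1} gives $\|\nabla\Psi_j\|_q\le Ck^{-1/3}\sum_{i>j}\|\nabla z_i\|_2$. Hence
\[
\int_0^T\|\curl H_j\|_r\le Ck^{-1/3}2^{-\sigma j/2}X .
\]
As $H_j$ vanishes on $\{n\le k\}$, H\"older's inequality and \eqref{V} also give
\[
\int_0^T\|H_j\|_r\le C\int_0^TV^{1/q}\|\nabla\xi\|_2\le Ck^{-p/q}X\le Ck^{-1/3}2^{-\sigma j/2}X .
\]
By \eqref{c5} and $\|z_j\|_{\infty,Q}\le C2^{j/3}$, the quantity $|\iQ H_j\cdot\mathcal Zz_j|$ is therefore also bounded by the right-hand side of \eqref{I2a}. Since $\frac\sigma2<\frac13$, summation over $j\le J$ yields $I_2\le Ck^{-\sigma/2}X$.

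\emph{Step 5: Estimate of $I_3$.} We have $z_t=f-u\cdot\nabla z$ with $f:=\Delta z-z+\sum_{j\le J}f_j$. By \eqref{z4},
\[
\|f\|_{2,Q}+\|\nabla z\|_{4,Q}\le Ck^{1/3}.
\]
We apply \eqref{c3} to $\T f$ and \eqref{c4} to $\T(u\cdot\nabla z)$. By \eqref{c1}, we also have $|\io\beta\,u\cdot\nabla\T z|\le C\|\beta\|_{12/7}\|u\|_6\|\nabla z\|_4$. Since $\|\beta\|_s\le CV^{1/s}$, it follows that
\[
I_3\le C\int_0^T\|f\|_2\big(V^{\frac12}+d^{-\frac12}V^{\frac23}\big)+C\int_0^T\|\nabla u\|_2\|\nabla z\|_4\big(V^{\frac7{12}}+d^{\frac14}V^{\frac12}\big).
\]
By $V\le Ck^{-1}$ and the choice of $d$, the first bracket is at most $Ck^{\sigma/4}V^{1/2}$, and the second is at most $Ck^{-1/3}V^{1/4}$. H\"older's inequality in time, Lemma \ref{B1} and \eqref{V} now give
\[
I_3\le Ck^{\frac13}\Big(k^{\frac\sigma4-\frac p2}+k^{-\frac13-\frac p4}\Big)\le Ck^{-\frac13-\frac\sigma4}.
\]

\emph{Step 6: Conclusion.} Inserting these bounds into \eqref{main} and using Young's inequality, we obtain
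\[
X^2\le Ck^{-2\gamma-\sigma}+Ck^{-\gamma-(m-1)-\frac13-\frac\sigma4}.
\]
By Lemma \ref{level} i), $|\{n>4k\}|\le\iQ\xi^2\le Ck^{-2/3}X^2$. Since $\gamma=\frac13+\kappa$, this is the claim.
\end{proof}

\begin{corollary}\label{full}
If $m+\alpha>\frac43$ and \eqref{M} holds, then so does \eqref{crit}.
\end{corollary}

\begin{proof}
Let $\sigma_\star:=p_\star-\frac43>0$. By \eqref{gg} it suffices to show that $\frac34\sigma_\star>\frac13-\alpha$. This is clear if $\sigma_\star>\frac12$. Otherwise Lemma \ref{key} applies to every $\sigma\in(0,\sigma_\star)$. Letting $\sigma\nearrow\sigma_\star$, we find that
\[
\sigma_\star\ge\min\Big\{\sigma_\star+2\kappa,\ \kappa+m-1+\frac{\sigma_\star}4\Big\}.
\]
As $\kappa>0$, this implies $\frac34\sigma_\star\ge\kappa+m-1=2\kappa+\frac13-\alpha>\frac13-\alpha$.
\end{proof}

\section{Solution properties of the limit functions}

We now restore the index $\eps$. The letters $n,c,u$ denote the limit functions from Lemma \ref{B2}.

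\begin{lemma}\label{limit}
Let $\alpha\le1$, and suppose that \eqref{crit} holds for every $T>0$. Then $(n,c,u)$ is a global weak solution of \eqref{sys}, \eqref{bc}.
\end{lemma}

\begin{proof}
In view of Lemmata \ref{B1} and \ref{B2}, it remains to prove that the two fluxes are integrable and that \eqref{wn} holds. Fix $T>0$. The approximate fluxes
\[
\nabla(n_\eps+\eps)^m=\frac m\gamma(n_\eps+\eps)^{1-\alpha}\nabla(n_\eps+\eps)^\gamma\qquad\text{and}\qquad\frac{n_\eps\rho_\eps S(x,n_\eps,c_\eps)}{(1+\eps n_\eps)^3}\nabla c_\eps
\]
both have the form $B_\eps E_\eps$. Here, along the sequence from Lemma \ref{B2}, $E_\eps\rightharpoonup E$ in $L^2(Q)$ and $B_\eps\to B$ a.e., and $|B_\eps|\le C(1+n_\eps)^{1-\alpha}$.

Let $\varrho_k(s):=1-\varrho(\frac s{2k})$. For fixed $k$, the factors $\varrho_k(n_\eps)B_\eps$ are uniformly bounded and converge a.e. Therefore
\[
\varrho_k(n_\eps)B_\eps E_\eps\rightharpoonup\varrho_k(n)BE\qquad\text{in }L^2(Q).
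\]
By Lemma \ref{tail}, $\|(1-\varrho_k(n_\eps))B_\eps E_\eps\|_{1,Q}\le Ck^{-\eta}$ for $k\ge k_0$, uniformly in $\eps$. In particular $B_\eps E_\eps$ is bounded in $L^1(Q)$. Weak lower semicontinuity and monotone convergence show that $BE\in L^1(Q)$. Letting first $\eps\searrow0$ and then $k\to\infty$, we conclude that $B_\eps E_\eps\rightharpoonup BE$ in $L^1(Q)$.

For the second flux the limit is $nS(x,n,c)\nabla c$. For the first, note that $m<2\gamma+\frac23$. By Lemma \ref{B1} and Vitali's theorem, $(n_\eps+\eps)^m\to n^m$ in $L^1(Q)$, so the limit is $\nabla n^m$. Together with the convergence of $n_\eps$ and $n_\eps u_\eps$ in $L^1(Q)$, this allows us to pass to the limit in
\[
-\iiO n_\eps\varphi_t-\io n_0\varphi(\cdot,0)=\iiO(n_\eps u_\eps-F_\eps)\cdot\nabla\varphi,
\]
which gives \eqref{wn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $m+\alpha>2$, we replace $\alpha$ by the smaller number $(2-m)_+$. This preserves \eqref{S} and the inequality $m+\alpha>\frac{49}{36}$. We may thus assume that $\alpha\le1$, and that $\gamma\le1$ if $m\le2$.

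Lemmata \ref{boot} and \ref{limit} show that $(n,c,u)$ is a global weak solution, and Lemma \ref{B2} gives the conservation of mass. If $m+\alpha>\frac{49}{36}$, then $p_\star>\frac{25}9>\frac52$ for every $T$. Hence $n_\eps$ is bounded in $L^{25/9}(Q)$, and the second part of Corollary \ref{gradc} applies. These bounds pass to the limit and prove \eqref{reg}.

Finally we verify Remark \ref{rem}. Clearly \eqref{reg} implies $n\nabla c\in L^1(Q)$. If $m\le2$, then $\min\{n,1\}$ is a Lipschitz function of $n^\gamma$, and $(n-1)_+$ is a Lipschitz function of $n^m$. Hence $\nabla n\in L^1(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $m+\alpha>\frac{49}{36}$, Theorem \ref{T1} applies. Otherwise $\alpha<1$ and $\gamma<1$, and the assertion follows from Corollary \ref{full} and Lemmata \ref{limit} and \ref{B2}. As above, $\nabla n\in L^1(Q)$.
\end{proof}

\end{document}
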